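\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\coef}{\mathrm{coef}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[Dini mean oscillation at one point]
{Sharp asymptotics of every order for elliptic equations with Dini mean oscillation at one point}
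\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B65, 35B40, 35J15}

\begin{abstract}
We study linear elliptic equations, in divergence and in non-divergence form, with bounded measurable coefficients whose $L^1$ mean oscillation satisfies the Dini condition at a single point. For every $k\ge1$, a solution that vanishes there faster than $\abs{x}^{k-1}$ is asymptotic to a homogeneous polynomial of degree $k$. The rate of convergence is optimal, the Dini condition cannot be relaxed, and the $L^1$ mean cannot be replaced by an $L^s$ mean with $s<1$. This strengthens theorems of Choi, Dong, and Kim, who treated one value of $k$ for each form and assumed Dini mean oscillation uniformly at all points. The proof rests on an approximation by solutions of constant coefficient equations, with an error that is linear in the $L^1$ distance between the coefficients.
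\end{abstract}

\maketitle

\section{Introduction and main results}

Let $B_r=B_r(0)\subset\bR^d$, $d\ge2$. We study the equation $Lu=f$ in $B_1$, where $L$ is one of the operators
\begin{align}
Lu&=\dv(\bA Du)+\vec b\cdot Du+cu, \tag{D}\\
Lu&=\tr(\bA D^2u)+\vec b\cdot Du+cu. \tag{N}
\end{align}
The coefficients are measurable. With $\abs{\cdot}$ denoting the Frobenius norm on matrices, we assume
\begin{equation}\label{ell}
\bA\xi\cdot\xi\ge\lambda\abs{\xi}^2\quad(\xi\in\bR^d),\qquad \abs{\bA}\le\Lambda,
\end{equation}
and $\norm{\vec b}_{L^p(B_1)}+\norm{c}_{L^\infty(B_1)}\le\Lambda$ for some $p\in(d,\infty]$. In case (N), $\bA$ is symmetric and $p=\infty$. A solution is a function $u\in L^1(B_1)$ which is a $W^{1,2}_{\rm loc}$ weak solution in case (D), and a $W^{2,d}_{\rm loc}$ strong solution in case (N). The function $f$ will be bounded, so $u$ is continuous.

For $B_r(y)\subset B_1$ put
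\[
\omega_g(y,r)=\fint_{B_r(y)}\abs{g-(g)_{B_r(y)}},\qquad (g)_{B}=\fint_B g .
\]
We write $\omega_g(r)=\omega_g(0,r)$ and $\bar\omega_g(r)=\sup_y\omega_g(y,r)$. A function $\omega\geq 0$ is \emph{Dini} if $\int_0\omega(t)\,dt/t<\infty$. We say that $g$ has \emph{Dini mean oscillation at $y$} if $\omega_g(y,\cdot)$ is Dini, and that $g\in\mathrm{DMO}$ if $\bar\omega_g$ is Dini. The class $\mathrm{DMO}$ consists of continuous functions, whereas the one-point condition allows $g$ to be discontinuous everywhere.

For $\bA\in\mathrm{DMO}$, Dong and Kim \cite{DK17} proved that solutions are $C^1$ in case (D) and $C^2$ in case (N); see \cite{DEK18} for lower-order terms. Choi, Dong, and Kim \cite{CDK25}, refining a result of Teixeira \cite{Te14}, gained one more derivative at degenerate points. In case (D), $Du$ is differentiable wherever it vanishes, and in case (N) the same is true of $D^2u$. We show that this phenomenon occurs at every order of vanishing, and that the expansion of $u$ requires Dini mean oscillation only at the point in question.

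Expansions of every order go back to Bers \cite{Be55} for H\"older coefficients; see also Han \cite{Ha94,Ha00} and Kukavica and Le \cite{KL23}. Sunghan Kim \cite{Ki20} obtained them in case (D) for Dini continuous coefficients. For that class, Jiang and Wang \cite{JW26} recently proved quantitative uniqueness of tangent maps and volume estimates for critical sets. They remark that their proof of these estimates adapts to a uniform Dini condition on the $L^2$ mean oscillation. One-point hypotheses appear in Caffarelli's theory \cite{Ca89,CC95}, where the oscillation is measured in $L^d$, and in Kozlov's boundary asymptotics for variational systems \cite{Ko06}. We know of no earlier result giving expansions of every order under the $L^1$ condition, even in its uniform version. In case (N), we know of no earlier proof of a second-order expansion under the one-point $L^1$ condition.

To state the results, let $\cP_n$ be the space of polynomials of degree at most $n$, with $\cP_{-1}=\{0\}$. Set
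\begin{align*}
\omega_{\coef}(r)&=\omega_{\bA}(r)+r^{1-d/p}\norm{\vec b}_{L^p(B_1)}+r^2\norm{c}_{L^\infty(B_1)},\\
\omega_{f,k}(r)&=r^{2-k}\inf_{Q\in\cP_{k-2}}\fint_{B_r}\abs{f-Q},\\
\varrho[\omega](r)&=\int_0^r\frac{\omega(t)}{t}\,dt+r\int_r^1\frac{\omega(t)}{t^2}\,dt .
\end{align*}
If $\omega$ is Dini, then $\varrho[\omega](r)\to0$ as $r\to0$. This modulus also appears in \cite{Ki20}.

\begin{theorem}\label{thm1}
Let $k\ge1$, and let $u$ solve $Lu=f$ in $B_1$, in case {\rm(D)} or {\rm(N)}. Assume that $\omega_{\bA}$ and $\omega_{f,k}$ are Dini and that $\abs{f(x)}\le F\abs{x}^{\max(k-2,0)}$. If $u(x)=o(\abs{x}^{k-1})$ as $x\to0$, then there is a homogeneous polynomial $P$ of degree $k$, possibly zero, such that
\[
u(x)=P(x)+o(\abs{x}^k).
\]
With $K=\norm{u}_{L^1(B_1)}+F+\int_0^1\omega_{f,k}(t)\,dt/t$, we have $\norm{P}_{L^\infty(B_1)}\le CK$ and
\begin{equation}\label{main}
\frac1{r^k}\fint_{B_r}\abs{u-P}\le CK\bigl(r+\varrho[\omega_{\coef}](r)\bigr)+C\varrho[\omega_{f,k}](r),\qquad 0<r\le\tfrac14,
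\end{equation}
where $C=C(d,\lambda,\Lambda,p,k,\omega_{\coef})$. The limit $\bA_0=\lim_{r\to0}(\bA)_{B_r}$ exists, and $r^{2-k}f(r\,\cdot)\to\tr(\bA_0D^2P)$ in $L^1(B_1)$. In case {\rm(D)}, also $r^{1-k}Du(r\,\cdot)\to DP$ in $L^2(B_1)$.
\end{theorem}

We record three comments, assuming throughout that $\omega_{\bA}$ is Dini.
\begin{itemize}
\item If $f$ is bounded, the theorem with $k=1$, applied to $u-u(0)$, shows that $u$ is differentiable at $0$. Subtract the affine Taylor polynomial and take $k=2$. In case (N), $u$ then has a second-order Taylor expansion at $0$, provided $\vec b$, $c$, $f$ have Dini mean oscillation at $0$. In case (D) the same holds if $Du(0)=0$, with no such condition on $\vec b$.
\item If $f=0$, induction on $k$ gives the alternative of Bers. Either $u$ vanishes to infinite order at $0$, or $u=P+o(\abs{x}^k)$ for some $k\ge0$ and some homogeneous $P\ne0$ of degree $k$ with $\tr(\bA_0D^2P)=0$.
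\item The hypothesis on $\bA$ holds if $\bA=\bI$ outside a set $E$ with $\int_E\abs{x}^{-d}dx<\infty$, whatever $\bA$ is on $E$. Suppose that $E$ has density comparable to $\abs{\log r}^{-2}$ in $B_r$ and that $\bA=2\bI$ on $E$. Then neither the $L^2$ nor the $L^d$ mean oscillation at $0$ is Dini.
\end{itemize}

Under uniform hypotheses the expansion can be differentiated. Define $\bar\omega_{f,k}$ by taking the supremum over all balls of radius $r$ in $B_1$. Define $\bar\omega_{\coef}$ and $\bar K$ using $\bar\omega_{\bA}$ and $\bar\omega_{f,k}$. Put $\nu=1$ in case (D) and $\nu=2$ in case (N).

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, assume in addition that $k\ge2$, that $\bar\omega_{\bA}$ and $\bar\omega_{f,k}$ are Dini, and that $u\in C^\nu(B_1)$. In case {\rm(N)} assume also $\vec b,c\in\mathrm{DMO}$. Then, for $0<\abs{x}=r\le\frac18$,
\[
\frac{\abs{D^\nu u(x)-D^\nu P(x)}}{r^{k-\nu}}\le C\bar K\bigl(r+\varrho[\bar\omega_{\coef}](r)\bigr)+C\varrho[\bar\omega_{f,k}](r).
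\]
Here $C$ depends on $d,\lambda,\Lambda,p,k,\bar\omega_{\coef}$, and in case {\rm(N)} on $\bar\omega_{\vec b}$ and $\bar\omega_c$.
\end{theorem}

The two theorems of \cite{CDK25} correspond to $k=\nu+1$. In case (D), apply Theorem \ref{thm2} to $u-u(0)$, whose right-hand side is $f-u(0)c$. In case (N), apply it to $u-\ell$, where $\ell$ is the affine Taylor polynomial. Under the hypotheses of \cite{CDK25}, the right-hand side $g=f-\vec b\cdot D\ell-c\ell$ satisfies $g(0)=0$ and $Dg\in\mathrm{DMO}$, and $\bar\omega_{g,3}\le C\bar\omega_{Dg}$ by the Poincar\'e inequality. The moduli in \cite{CDK25} contain terms of the size $r^\beta\int_r^1\bar\omega(t)t^{-1-\beta}dt$ with a fixed $\beta<1$. Theorem \ref{thm2} reaches the endpoint $\beta=1$. For instance, a Lipschitz matrix $\bA$ contributes $r\abs{\log r}$ instead of $r^\beta$.

The next theorem shows that these results are optimal.

\begin{theorem}\label{thm3}
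Let $k\ge\nu$, and let $\sigma\not\equiv0$ be a concave modulus of continuity. In both cases {\rm(D)} and {\rm(N)}, with $\vec b=0$ and $c=f=0$, there are a symmetric matrix $\frac12\bI\le\bA\le2\bI$ with $\abs{\bA(x)-\bA(y)}\le C\sigma(\abs{x-y})$ and a solution $u=o(\abs{x}^{k-1})$, defined near $0$, with the following properties.
\begin{enumerate}
\item[(a)] If $\sigma$ is not Dini, then $r^{-k}\fint_{B_r}\abs{u}\to\infty$ as $r\to0$.
\item[(b)] If $\sigma$ is Dini, then $r^{-k}\fint_{B_r}\abs{u-P}\ge C^{-1}\varrho[\sigma](r)$ for all small $r$.
\end{enumerate}
The conclusion of {\rm(a)} also occurs for a measurable matrix $\frac12\bI\le\bA\le2\bI$ such that $(\fint_{B_r}\abs{\bA-\bI}^s)^{1/s}$ is Dini for every $s\in(0,1)$.
\end{theorem}

Optimality refers here to conditions on the size of the oscillation. We do not characterize the individual matrices for which the expansions hold. Cancellation can produce differentiability without any Dini condition, as Maz'ya and McOwen \cite{MM11,MM13} showed for coefficients that are square-Dini continuous at a point. Their results neither contain ours nor follow from them.

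The structure theorem for critical points, known for H\"older \cite{Ha94} and Dini continuous \cite{Ki20} coefficients, extends as follows.

\begin{corollary}\label{cor}
Let $Lu=0$ in $B_1$ with $c=0$. Let $\Sigma$ be the set of points $y$ such that $\bA$ has Dini mean oscillation at $y$, $Du(y)=0$, and $u-u(y)$ does not vanish to infinite order at $y$. Then $\Sigma$ is covered by countably many Lipschitz graphs of dimension at most $d-2$.
\end{corollary}

The main new ingredient is the following estimate, in which no regularity of $\bA$ is assumed.

\begin{theorem}\label{thm4}
Let $\bA_0$ be a constant matrix satisfying \eqref{ell}, symmetric in case {\rm(N)}. Let $u$ solve $Lu=f$ in $B_1$, let $Q\in\cP_n$, and put $M=\norm{u}_{L^1(B_1)}+\norm{f}_{L^\infty(B_1)}+\norm{Q}_{L^\infty(B_1)}$. There is $h\in C^\infty(B_{1/2})$ with $\tr(\bA_0D^2h)=Q$ such that
\[
\norm{u-h}_{L^1(B_{1/2})}\le C\bigl(\norm{\bA-\bA_0}_{L^1}+\norm{\vec b}_{L^p}+\norm{c}_{L^\infty}\bigr)M+C\norm{f-Q}_{L^1}.
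\]
The norms on the right are taken over $B_1$, and $C=C(d,\lambda,\Lambda,p,n)$.
\end{theorem}

The point is the first power of $\norm{\bA-\bA_0}_{L^1}$. In \cite{DK17,CDK25} this power comes from a weak type-$(1,1)$ estimate and an $L^\infty$ bound for $D^\nu u$. No such bound is available here. In case (N), even interior $W^{1,1}$ estimates can fail \cite{LST26}. Instead, we show that the adjoint weight of the operator exceeds a fixed level only on a set of mass $O(\norm{\bA-\bA_0}_{L^1})$.

Theorem \ref{thm4} is proved in Section \ref{sec2} for case (D) and in Section \ref{sec3} for case (N). Section \ref{sec4} derives Theorem \ref{thm1} from it. Section \ref{sec5} contains the proofs of Theorem \ref{thm2} and Corollary \ref{cor}, and Section \ref{sec6} contains the examples.

\section{Proof of Theorem \ref{thm4}: Divergence form}\label{sec2}

In this section and the next, we write $L_0=\tr(\bA_0D^2\,\cdot\,)$ and
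\begin{gather*}
\bH=\bA-\bA_0,\qquad \epsilon=\norm{\bH}_{L^1(B_1)},\\
\cE=\bigl(\epsilon+\norm{\vec b}_{L^p}+\norm{c}_{L^\infty}\bigr)M+\norm{f-Q}_{L^1}.
\end{gather*}
Then $\epsilon M\le\cE\le CM$, $\norm{\bH}_{L^2}^2\le C\epsilon$, and $\norm{f-Q}_{L^2}^2\le M\cE$. The De Giorgi--Nash--Moser and Krylov--Safonov estimates (see \cite{LU68} and \cite[Chapters 8, 9]{GT}) give, in both cases, an $\alpha\in(0,1)$ such that
\begin{equation}\label{holder}
\norm{u}_{C^\alpha(\overline B_{7/8})}\le C\bigl(\norm{u}_{L^1(B_1)}+\norm{f}_{L^\infty(B_1)}\bigr).
\end{equation}

Now consider case (D). We use Caccioppoli's inequality in the following standard form. If $Lw=\dv\vec g+g$ in $B_t$ and $\frac12\le s<t\le1$, then
\begin{equation}\label{cacc}
\norm{Dw}_{L^2(B_s)}\le C_{s,t}\bigl(\norm{w}_{L^1(B_t)}+\norm{\vec g}_{L^2(B_t)}+\norm{g}_{L^2(B_t)}\bigr).
\end{equation}
It follows from the version with $\norm{w}_{L^2}$, the inequality $\norm{w}_{L^2}\le\tau\norm{Dw}_{L^2}+C\tau^{-d/2}\norm{w}_{L^1}$ for $\tau\in(0,1)$, and the usual iteration over radii. In particular, $\norm{Du}_{L^2(B_{7/8})}\le CM$.

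The argument below uses the energy estimate twice, as in the theory of inclusions of small volume \cite{CV03}. Let $\Gamma$ be the fundamental solution of $L_0$. For $s\le\frac78$ put
\[
w_s=\Gamma*\bigl[\one_{B_s}(f-Q-\vec b\cdot Du-cu)\bigr]-\dv\,\Gamma*\bigl[\one_{B_s}\bH Du\bigr],\qquad h_s=u-w_s .
\]
Then $L_0h_s=Q$ in $B_s$. Since $\Gamma$ and $D\Gamma$ are locally integrable,
\begin{equation}\label{pot}
\norm{w_s}_{L^1(B_1)}\le C\cE+C\norm{\bH Du}_{L^1(B_s)}.
\end{equation}

Take first $s=\frac78$, and write $w=w_s$, $h=h_s$. The Cauchy--Schwarz inequality in \eqref{pot} gives $\norm{w}_{L^1(B_1)}\le C(M\cE)^{1/2}\le CM$. Interior estimates for $L_0$ then give $\norm{h}_{C^1(\overline B_{3/4})}\le CM$. In $B_{3/4}$ we have
\[
Lw=f-Q-\dv(\bH Dh)-\vec b\cdot Dh-ch,
\]
so \eqref{cacc} yields $\norm{Dw}_{L^2(B_{1/2})}\le C(M\cE)^{1/2}$. Consequently,
\begin{align*}
\norm{\bH Du}_{L^1(B_{1/2})}&\le\epsilon\norm{Dh}_{L^\infty(B_{1/2})}+\norm{\bH}_{L^2}\norm{Dw}_{L^2(B_{1/2})}\\
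&\le C\epsilon M+C(\epsilon M\cE)^{1/2}\le C\cE .
\end{align*}
By \eqref{pot} with $s=\frac12$, the function $h_{1/2}$ has the required properties. \qed

\section{Proof of Theorem \ref{thm4}: Non-divergence form}\label{sec3}

Until the last subsection, $\bA$ is a smooth symmetric matrix on $\bR^d$ that satisfies \eqref{ell} and equals $\bA_0$ outside $B_2$. We write $\cL=\tr(\bA D^2\,\cdot\,)$, and $\epsilon$ is any number with $\norm{\bH}_{L^1(\bR^d)}\le\epsilon\le2\Lambda\abs{B_2}$. The constants depend only on $d,\lambda,\Lambda$.

\subsection*{The adjoint weight}
Let $\Omega=B_4$ and $d'=d/(d-1)$. For $\varphi\in L^d(\Omega)$, let $\cG\varphi\in W^{2,d}(\Omega)$ be the solution of $\cL w=-\varphi$ with $w=0$ on $\partial\Omega$. By the Aleksandrov--Bakelman--Pucci (ABP) estimate, $\varphi\mapsto\int_\Omega\cG\varphi$ is a positive bounded functional on $L^d(\Omega)$. Hence there is $W\ge0$ such that
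\begin{equation}\label{W}
\int_\Omega\cG\varphi=\int_\Omega W\varphi,\qquad \norm{W}_{L^{d'}(\Omega)}\le C .
\end{equation}
Let $B\subset\Omega$ be a ball, and let $z\in W^{2,d}_{\rm loc}(B)\cap C(\overline B)$ vanish on $\partial B$, with $\cL z\in L^d(B)$. The comparison principle gives $\abs{z}\le\cG(\one_B\abs{\cL z})$, and so
\begin{equation}\label{comp}
\norm{z}_{L^1(B)}\le\int_BW\abs{\cL z}.
\end{equation}

The next lemma is a form of the reverse H\"older inequality of Fabes and Stroock \cite{FS84}. We include a short proof.

\begin{lemma}\label{lemRH}
If $B=B_r(y)$ and $2B=B_{2r}(y)\subset\Omega$, then $(\fint_BW^{d'})^{1/d'}\le C\fint_BW$.
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ vanish outside $B$ and satisfy $\fint_B\varphi^d=1$. Solve $\cL\psi=-\varphi$ and $\cL\zeta=-\one_B$ in $2B$ with zero boundary values. The ABP estimate gives $\psi\le Cr^2$. For large $m=m(d,\lambda,\Lambda)$, the function $\chi=(4-\abs{x-y}^2/r^2)^m$ satisfies $\cL\chi\ge-Cr^{-2}\one_B$ in $2B$. Hence $\zeta\ge r^2\chi/C$. We can therefore fix $C_0$ such that $C_0\zeta-\psi>0$ on $\overline B$.

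We claim that $U=\cG(C_0\one_B-\varphi)$ is nonnegative. Suppose that $\min U=-\mu<0$. Since $\cL U=0$ in $\Omega\setminus\overline B$, the minimum is attained on $\overline B$. On the other hand, $U-(C_0\zeta-\psi)$ solves the homogeneous equation in $2B$ and is at least $-\mu$ on $\partial(2B)$. Thus $U>-\mu$ on $\overline B$, a contradiction.

By \eqref{W}, $\int_BW\varphi\le C_0\int_BW$. Taking the supremum over $\varphi$ proves the lemma.
\end{proof}

\begin{lemma}\label{lemW}
For every $\varphi\in L^\infty(\Omega)$,
\[
\int_\Omega W\abs{\varphi}\le C\norm{\varphi}_{L^1(\Omega)}+C\epsilon\norm{\varphi}_{L^\infty(\Omega)}.
\]
\end{lemma}

\begin{proof}
Fix $q=2d/(2d-1)$, so that $1<q<d'\le2$. Put
\[
\gamma=\frac{16}{d\lambda},\qquad S=\{W>\gamma\},\qquad X=\int_SW^q .
\]
By \eqref{W}, $X$ is finite. Since $\int W\abs{\varphi}\le\gamma\norm{\varphi}_{L^1}+\gamma^{1-q}X\norm{\varphi}_{L^\infty}$, it suffices to prove $X\le C\epsilon$.

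\emph{Step 1.} Let $\cG_0$ be the solution operator for $L_0$. The corresponding weight is $W_0=(16-\abs{x}^2)/(2\tr\bA_0)\le\gamma/2$. For $\varphi\in C_c^\infty(\Omega)$ and $\phi=\cG_0\varphi$ we have $\cL\phi=-\varphi+\tr(\bH D^2\phi)$. Applying \eqref{W} for both operators, we get
\[
\int_\Omega(W-W_0)\varphi=\int_\Omega W\tr(\bH D^2\cG_0\varphi).
\]
Thus $W-W_0=T(W\bH)$, where $T$ is the adjoint of $D^2\cG_0$. By the Calder\'on--Zygmund estimate, $T$ is bounded on $L^s(\Omega)$ for $1<s<\infty$. Put $V_1=T(W\bH\one_{\Omega\setminus S})$ and $V_2=T(W\bH\one_S)$. Then
\[
\int_\Omega V_1^2\le C\int_\Omega\abs{\bH}^2\le C\epsilon,\qquad \int_\Omega\abs{V_2}^q\le C\int_S\abs{\bH}^qW^q .
\]
On $S$ we have $W/2\le\abs{V_1}+\abs{V_2}$ and $W^q\le\gamma^{q-2}W^2$. Hence $W^q\le C(V_1^2+\abs{V_2}^q)$ on $S$. For $\eta>0$ and $E=\{\abs{\bH}>\eta\}$, this gives
\[
X\le C\epsilon+C\eta^qX+C\int_EW^q .
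\]
Fix $\eta$ with $C\eta^q\le\frac12$. Then
\begin{equation}\label{X1}
X\le C\epsilon+C\int_EW^q,\qquad \abs{E}\le C\epsilon .
\end{equation}

\emph{Step 2.} Let $\theta_0=1-q/d'$. We claim that for every $\delta\in(0,1)$,
\begin{equation}\label{X2}
\int_EW^q\le C\delta^{\theta_0}X+C\delta^{-1}\abs{E}.
\end{equation}
If $\abs{E}\ge\delta\abs{B_1}$, this follows from \eqref{W}. Suppose that $\abs{E}<\delta\abs{B_1}$. The set $E\subset B_2$ is open. By continuity, each $y\in E$ is therefore the center of a ball $B$ of radius less than $1$ with $\abs{E\cap B}=\delta\abs{B}$. The Besicovitch covering theorem gives a countable subfamily $\{B^i\}$ that covers $E$ with overlap at most $C(d)$. Since $2B^i\subset\Omega$, H\"older's inequality and Lemma \ref{lemRH} give
\[
\int_{E\cap B^i}W^q\le\delta^{\theta_0}\abs{B^i}\Bigl(\fint_{B^i}W^{d'}\Bigr)^{q/d'}\le C\delta^{\theta_0}\int_{B^i}W^q
\le C\delta^{\theta_0}\Bigl(\int_{B^i\cap S}W^q+\gamma^q\abs{B^i}\Bigr).
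\]
Summing over $i$ and using $\sum\abs{B^i}=\delta^{-1}\sum\abs{E\cap B^i}\le C\delta^{-1}\abs{E}$, we obtain \eqref{X2}.

Insert \eqref{X2} into \eqref{X1}, and take $\delta$ small enough to absorb the term containing $X$. This yields $X\le C\epsilon$.
\end{proof}

\subsection*{Simple case}
Lemma \ref{lemW} controls solutions with smooth boundary values. A finite iteration removes this restriction.

\begin{lemma}\label{lemhom}
Let $v\in C(\overline B_{3/4})\cap C^2(B_{3/4})$ solve $\cL v=0$. There is $h$ with $L_0h=0$ in $B_{1/2}$ and $\norm{v-h}_{L^1(B_{1/2})}\le C\epsilon\norm{v}_{L^\infty(B_{3/4})}$.
\end{lemma}

\begin{proof}
We may assume $\epsilon>0$. Let $\frac12\le t<s\le\frac34$, and suppose that $\cL v=0$ and $\abs{v}\le1$ in $B_s$. For the moment, constants may depend on $s-t$. Put $t'=(s+t)/2$, and let $h$ solve $L_0h=0$ in $B_{t'}$ with $h=v$ on $\partial B_{t'}$.

We first recall Caffarelli's approximation argument \cite[Lemma 7.9]{CC95}. By the Krylov--Safonov estimate, $\norm{v}_{C^\alpha(\overline B_{t'})}\le C$ with $\alpha=\alpha(d,\lambda,\Lambda)\in(0,1)$. Hence $\norm{h}_{C^{\alpha/2}(\overline B_{t'})}\le C$. For $0<\tau\le\frac14$, it follows that $\abs{v-h}\le C\tau^{\alpha/2}$ in $B_{t'}\setminus B_{t'-\tau}$, while $\abs{D^2h}\le C\tau^{-2}$ in $B_{t'-\tau}$. Since $\cL(v-h)=-\tr(\bH D^2h)$, the ABP estimate gives
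\[
\norm{v-h}_{L^\infty(B_{t'})}\le C\tau^{\alpha/2}+C\tau^{-2}\epsilon^{1/d}.
\]
Taking $\tau$ to be a small multiple of $\epsilon^{1/(3d)}$, we bound this by $C\epsilon^\theta$, where $\theta=\alpha/(6d)$.

Now let $\tilde v$ solve $\cL\tilde v=0$ in $B_t$ with $\tilde v=h$ on $\partial B_t$, and put $v'=v-\tilde v$. We have $\abs{D^2h}\le C$ in $B_t$. By \eqref{comp}, Lemma \ref{lemW}, and the maximum principle,
\[
\norm{v-v'-h}_{L^1(B_t)}\le C\int_\Omega W\abs{\bH}\le C\epsilon,\qquad \norm{v'}_{L^\infty(B_t)}\le C\epsilon^\theta .
\]
Moreover, $\cL v'=0$ in $B_t$, so the construction can be repeated with $v'$.

Let $J=\lceil1/\theta\rceil$, and perform $J$ steps with the radii $\frac34-\frac{i}{4J}$. Starting from $v_0=v$, normalized so that $\abs{v}\le1$, we obtain functions $v_i$ and $h_i$ with $L_0h_i=0$ in $B_{1/2}$ and
\[
\norm{v_i-v_{i+1}-h_i}_{L^1(B_{1/2})}\le C\epsilon,\qquad \norm{v_J}_{L^\infty(B_{1/2})}\le C\epsilon^{J\theta}\le C\epsilon .
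\]
The function $h_0+\dots+h_{J-1}$ has the required properties.
\end{proof}

\subsection*{General case}
We return to the setting of Theorem \ref{thm4}, with $\epsilon$ and $\cE$ as in Section \ref{sec2}. We may assume $\cE>0$, since otherwise $h=u$ works. Extend $\bA$ by $\bA_0$ outside $B_1$, and let $\bA'$ be a mollification of this extension at a scale less than $1$. Then $\bA'$ satisfies the assumptions of the preceding lemmas, with $\norm{\bA'-\bA_0}_{L^1}\le\epsilon$. Let $\cL$ and $W$ be associated with $\bA'$. We have
\[
\cL u=f-\vec b\cdot Du-cu+g,\qquad g=\tr\bigl((\bA'-\bA)D^2u\bigr).
\]
By dominated convergence, we may choose the scale so that $\norm{g}_{L^d(B_{7/8})}\le\cE$.

Let $\zeta\in C_c^\infty(B_{7/8})$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $B_{3/4}$. Put $\phi=\zeta^2u^2\in W^{2,d}(\Omega)$. By \eqref{W}, $\int W\cL\phi=-\int\phi\le0$. Also $\abs{u}\le CM$ in $B_{7/8}$ by \eqref{holder}, so Young's inequality gives
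\[
\cL\phi\ge\lambda\zeta^2\abs{Du}^2-CM^2-CM\abs{g}\quad\text{in }B_{7/8}.
\]
Hence $\int_{B_{3/4}}W\abs{Du}^2\le CM^2$, and therefore
\begin{equation}\label{wgrad}
\int_{B_{3/4}}W\abs{Du}\le CM .
\end{equation}

Choose $\Pi\in\cP_{n+2}$ with $L_0\Pi=Q$ and $\norm{\Pi}_{C^2(\overline B_1)}\le CM$. Let $v$ solve $\cL v=0$ in $B_{3/4}$ with $v=u-\Pi$ on $\partial B_{3/4}$. Then $\abs{v}\le CM$, and $z=u-\Pi-v$ satisfies
\[
\cL z=(f-Q)-\tr\bigl((\bA'-\bA_0)D^2\Pi\bigr)-\vec b\cdot Du-cu+g .
\]
We apply \eqref{comp}, using Lemma \ref{lemW} for the first two terms, \eqref{wgrad} for the third, and \eqref{W} for the last two. This gives $\norm{z}_{L^1(B_{3/4})}\le C\cE$. Adding $\Pi$ to the function that Lemma \ref{lemhom} provides for $v$ completes the proof. \qed

\section{Proof of Theorem \ref{thm1}}\label{sec4}

The two cases are now treated together. As in \cite{CDK25}, we approximate by polynomials and then absorb a supremum of normalized norms of $u$. Using polynomials of one degree higher than the expansion avoids any loss in the modulus.

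\subsection*{Polynomial approximation}
Fix an integer $n\ge0$. For $v\in L^1(B_R)$ and $0<t\le R$, define
\[
e_v(t)=\inf_h\fint_{B_t}\abs{v-h}.
\]
The infimum is over all $h\in C^\infty(B_t)$ such that $\tr(\bar\bA D^2h)\in\cP_n$ for some constant matrix $\bar\bA$ satisfying \eqref{ell}. The function $t^de_v(t)$ is nondecreasing, and $e_v$ is unchanged when an element of $\cP_{n+2}$ is added to $v$.

\begin{lemma}\label{lemcamp}
Let $0\le m\le n$ and $\int_0^Re_v(t)t^{-m-1}dt<\infty$. There is $P\in\cP_m$ such that, for $0<r\le R/2$,
\[
\fint_{B_r}\abs{v-P}\le C\Bigl(\frac rR\Bigr)^{m+1}\fint_{B_R}\abs{v}+C\int_0^R\Bigl(\frac rt\Bigr)^m\min\Bigl\{1,\frac rt\Bigr\}\,e_v(t)\,\frac{dt}t,
\]
where $C=C(d,\lambda,\Lambda,n)$. In particular, $\fint_{B_r}\abs{v-P}=o(r^m)$.
\end{lemma}

\begin{proof}
Put $\varphi(t)=\min_{T\in\cP_{n+1}}\fint_{B_t}\abs{v-T}$. Let $h$ be admissible for $e_v(t)$, and let $T\in\cP_{n+1}$. The derivatives of order $n+1$ of $h-T$ solve $\tr(\bar\bA D^2\,\cdot\,)=0$. The mean value formula with a smooth kernel and integration by parts give
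\[
\norm{D^{n+2}h}_{L^\infty(B_{t/2})}\le Ct^{-n-2}\fint_{B_t}\abs{h-T}.
\]
Comparing $v$ with the Taylor polynomial of $h$ of degree $n+1$, we find for $\kappa\le\frac12$ that
\[
\varphi(\kappa t)\le C_0\kappa^{n+2}\bigl(\varphi(t)+e_v(t)\bigr)+\kappa^{-d}e_v(t).
\]
Fix $\kappa$ with $C_0\kappa\le\frac12$. Put $r_i=\kappa^iR/2$, $\varphi_i=\varphi(r_i)$, and $e_i=e_v(r_i)$. For $0\le l\le n+1$ we have $r_{i+1}^{-l}\varphi_{i+1}\le\frac12r_i^{-l}\varphi_i+Cr_i^{-l}e_i$. Summation gives
\begin{equation}\label{sum}
\sum_{i=a}^{b}r_i^{-l}\varphi_i\le2r_a^{-l}\varphi_a+C\sum_{i=a}^{b-1}r_i^{-l}e_i\qquad(0\le a\le b).
\end{equation}

Let $P_i$ attain $\varphi_i$, and let $P_i^l$ be its homogeneous part of degree $l$. Write $\abs{P_i^l}$ for its supremum over $B_1$. By equivalence of norms on $\cP_{n+1}$,
\[
r_0^l\abs{P_0^l}\le C\fint_{B_R}\abs{v},\qquad r_i^l\abs{P_{i+1}^l-P_i^l}\le C(\varphi_i+\varphi_{i+1}).
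\]
Set
\[
H_j=\Bigl(\frac{r_j}R\Bigr)^{m+1}\fint_{B_R}\abs{v}+\sum_{i<j}\Bigl(\frac{r_j}{r_i}\Bigr)^{m+1}e_i,\qquad
Z_j=\sum_{i\ge j}\Bigl(\frac{r_j}{r_i}\Bigr)^me_i .
\]
Since $e_i\le C\int_{r_i}^{2r_i}e_v(t)\,dt/t$, the sum $H_j+Z_j$ is bounded by the right-hand side of the lemma at $r=r_j$.

Applying \eqref{sum} with exponent $m+1$, $a=0$, and $b=j$, we get
\[
\varphi_j+\sum_{l>m}r_j^l\abs{P_j^l}\le CH_j .
\]
Applying it with exponent $m$, $a=j$, and $b\to\infty$, we see that for $l\le m$ the limit $P^l=\lim_iP_i^l$ exists and
\[
r_j^l\abs{P_j^l-P^l}\le C\sum_{i\ge j}\Bigl(\frac{r_j}{r_i}\Bigr)^m\varphi_i\le C(H_j+Z_j).
\]
With $P=\sum_{l\le m}P^l$, this proves the estimate for $r=r_j$, and hence for all $r\le R/2$. The last assertion follows by dominated convergence.
\end{proof}

\subsection*{Growth of $u$}
For use in Section \ref{sec5}, we prove Theorem \ref{thm1} under a weaker hypothesis: the infimum defining $\omega_{f,k}$ may be taken over $\cP_n$, for any fixed $n\ge k$. The constants then depend also on $n$.

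Write $\omega=\omega_{\coef}$ and $N(t)=\fint_{B_t}\abs{u}$. Let $Q$ attain the infimum in $\omega_{f,k}(t)$. Then $\norm{Q}_{L^\infty(B_t)}\le C\fint_{B_t}\abs{f}\le CFt^{k-2}$. Theorem \ref{thm4}, rescaled to $B_t$ and applied with the constant matrix $(\bA)_{B_t}$, gives
\begin{equation}\label{step}
e_u(t/2)\le C\omega(t)\bigl(N(t)+Ft^k\bigr)+Ct^k\omega_{f,k}(t),\qquad 0<t\le1 .
\end{equation}

Since $N(t)=o(t^{k-1})$, Lemma \ref{lemcamp} applies in $B_{R/2}$ with $m=k-1$, for any $R\le1$, and its polynomial is zero. Hence
\begin{multline}\label{grow}
N(r)\le C\Bigl(\frac rR\Bigr)^kN(R)\\
+C\int_0^R\Bigl(\frac rt\Bigr)^{k-1}\min\Bigl\{1,\frac rt\Bigr\}\Bigl[\omega(t)N(t)+t^k\bigl(F\omega(t)+\omega_{f,k}(t)\bigr)\Bigr]\frac{dt}t
\end{multline}
for $r\le R/4$. The inequality is trivial for $R/4\le r\le R$.

For $\tau>0$ put $w_\tau(r)=r^k+\tau r^{k-1}$ and $M_\tau=\sup_{r\le R}N(r)/w_\tau(r)$, which is finite. Observe that
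\[
(r/t)^{k-1}\min\{1,r/t\}\,w_\tau(t)\le w_\tau(r).
\]
Therefore \eqref{grow} implies
\[
M_\tau\le CR^{-k}N(R)+C_1M_\tau\int_0^R\frac{\omega(t)}t\,dt+C\int_0^R\frac{F\omega(t)+\omega_{f,k}(t)}t\,dt,
\]
with constants independent of $\tau$ and $R$. Fix $R$ such that $C_1\int_0^R\omega(t)\,dt/t\le\frac12$. Absorbing the middle term and letting $\tau\to0$, we obtain
\begin{equation}\label{Nk}
N(r)\le CKr^k,\qquad 0<r\le1 .
\end{equation}
The constant depends on $\omega$ only through $R$.

\subsection*{Conclusion}
By \eqref{step} and \eqref{Nk}, $e_u(t/2)\le Ct^k(K\omega(t)+\omega_{f,k}(t))$. Lemma \ref{lemcamp} in $B_{1/2}$, with $m=k$, gives $P\in\cP_k$ satisfying \eqref{main}. By \eqref{Nk}, $P$ is homogeneous of degree $k$ and $\norm{P}_{L^\infty(B_1)}\le CK$.

The functions $u_r=r^{-k}u(r\,\cdot)$ converge to $P$ in $L^1(B_2)$. They solve rescaled equations whose right-hand sides $f_r=r^{2-k}f(r\,\cdot)$ are uniformly bounded in $B_2$. By \eqref{holder} they are equicontinuous on $\overline B_1$. Hence they converge uniformly there, which means that $u=P+o(\abs{x}^k)$.

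Lemma \ref{lemcamp} with $m=0$, applied to the entries of $\bA$, gives a constant matrix $\bA_0$ with $\fint_{B_r}\abs{\bA-\bA_0}\to0$. If $k\ge2$, the same lemma with $v=f$ and $m=k-2$ gives $Q_0\in\cP_{k-2}$ with $\fint_{B_r}\abs{f-Q_0}=o(r^{k-2})$. This polynomial is homogeneous because $\abs{f}\le F\abs{x}^{k-2}$. If $k=1$, put $Q_0=0$. In all cases $f_r\to Q_0$ in $L^1(B_2)$.

By Theorem \ref{thm4} applied to $u_r$, the polynomial $P$ is an $L^1(B_{1/2})$ limit of solutions of $\tr(\bA_0D^2h)=Q_0$. Hence $\tr(\bA_0D^2P)=Q_0$.

Finally, consider case (D), and let $L_r$ be the rescaled operator, with coefficients $\bA_r,\vec b_r,c_r$. Then
\[
L_r(u_r-P)=f_r-Q_0-\vec b_r\cdot DP-c_rP-\dv\bigl((\bA_r-\bA_0)DP\bigr).
\]
The data tend to zero in $L^2(B_2)$. So $Du_r\to DP$ in $L^2(B_1)$, by \eqref{cacc}. \qed

\section{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}\label{sec5}

\subsection*{Proof of Theorem \ref{thm2}}
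Fix $y$ with $0<\abs{y}=r\le\frac18$, and put
\[
\tilde u(x)=r^{-k}u(y+rx),\qquad \tilde P(x)=r^{-k}P(y+rx).
\]
Then $\tilde u$ solves an equation $\tilde L\tilde u=\tilde f$ in $B_1$. The function $\omega_{\coef}(t)$ of $\tilde L$ is at most $\bar\omega_{\coef}(rt)$, so the constants of Section \ref{sec4} for $\tilde L$ are independent of $y$. We have $\abs{\tilde f}\le CF$, and $\norm{\tilde u}_{L^1(B_1)}\le C\bar K$ by \eqref{Nk}. Thus $\abs{\tilde u(0)}\le C\bar K$ by \eqref{holder}. Theorem \ref{thm1} at order $1$, applied to $\tilde u-\tilde u(0)$, gives $\abs{D\tilde u(0)}\le C\bar K$.

Let $\ell$ be the Taylor polynomial of $\tilde u$ at $0$ of degree $\nu-1$, and let $v=\tilde u-\ell$. Then
\[
\tilde Lv=g:=\tilde f-\tilde{\vec b}\cdot D\ell-\tilde c\,\ell,
\]
where $\tilde{\vec b}=r\vec b(y+r\,\cdot)$ and $\tilde c=r^2c(y+r\,\cdot)$. In case (D) we have $D\ell=0$. In both cases $\abs{g}\le C\bar K$ and
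\[
\inf_{Q\in\cP_k}\fint_{B_t}\abs{g-Q}\le\eta(t):=\bar\omega_{f,k}(rt)+C\bar Kr\,\chi(t),
\]
where $\chi=1$ in case (D) and $\chi(t)=\bar\omega_{\vec b}(rt)+\bar\omega_c(rt)$ in case (N). Hence
\[
\int_0^1t^{2-\nu}\eta(t)\,\frac{dt}t\le\int_0^r\frac{\bar\omega_{f,k}(t)}t\,dt+C\bar Kr\le C\bar K .
\]
We may therefore apply \eqref{Nk} and \eqref{step} to $v$, at order $\nu$ and with $n=k$. They give
\[
e_v(t/2)\le C\bar Kt^\nu\bar\omega_{\coef}(rt)+Ct^2\eta(t).
\]

The function $z=\tilde u-\tilde P$ differs from $v$ by an element of $\cP_k$, so $e_z=e_v$. Apply Lemma \ref{lemcamp} to $z$ with $m=\nu$ and $R=\frac12$. Its polynomial is the Taylor polynomial of $z$, and the estimate on $B_{1/4}$ bounds the coefficients of this polynomial. We get
\[
\abs{D^\nu z(0)}\le C\norm{z}_{L^1(B_1)}+C\int_0^r\frac{\bar K\bar\omega_{\coef}(t)+\bar\omega_{f,k}(t)}t\,dt+C\bar Kr .
\]
Here $D^\nu z(0)=r^{\nu-k}D^\nu(u-P)(y)$ and $\norm{z}_{L^1(B_1)}\le Cr^{-k}\fint_{B_{2r}}\abs{u-P}$. The theorem follows from \eqref{main} and the inequality $\varrho[\omega](2r)\le2\varrho[\omega](r)$. \qed

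\subsection*{Proof of Corollary \ref{cor}}
We use a stratification in the spirit of \cite{Ha94}. For each $y\in\Sigma$, Theorem \ref{thm1} gives $k\ge2$ and a homogeneous polynomial $P_y\ne0$ of degree $k$ such that
\[
u(y+x)-u(y)=P_y(x)+o(\abs{x}^k).
\]
It suffices to treat one value of $k$. Put $V(P)=\{\xi:\xi\cdot DP\equiv0\}$. Since $P_y$ solves a constant coefficient elliptic equation, it is not a multiple of the $k$th power of a linear form. Thus $\dim V(P_y)\le d-2$.

For $P$ homogeneous of degree $k$, the part of degree $k-1$ in $x$ of $P(x+\xi)-P(\xi)-P(x)$ is $\xi\cdot DP(x)$. By compactness, for each $P\in\{P_y\}$ there is $\delta(P)>0$ such that
\begin{equation}\label{cone}
\sup_{\abs{x}\le1}\abs{P(x+\xi)-P(\xi)-P(x)}>(2^k+2)\delta(P)
\end{equation}
whenever $\abs{\xi}=1$ and $\dist(\xi,V(P))\ge\frac12$. By the Lindel\"of property, there are countably many $P_i\in\{P_y\}$ such that each $P_y$ satisfies $\norm{P_y-P_i}_{L^\infty(B_1)}<\delta(P_i)$ for some $i$. The points under consideration are then covered by the sets
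\[
\Sigma_{i,m}=\bigl\{y:\ \abs{u(y+x)-u(y)-P_i(x)}\le\delta(P_i)\abs{x}^k\ \text{ for }\abs{x}\le1/m\bigr\}.
\]

Let $y,y'\in\Sigma_{i,m}$ with $0<r=\abs{y'-y}\le1/(2m)$, and put $\xi=(y'-y)/r$. Expanding $u(y'+rx)-u(y')$ once at $y'$ and once at $y$ shows that \eqref{cone} fails for $P_i$ and $\xi$. Hence $\dist(\xi,V(P_i))<\frac12$. So every subset of $\Sigma_{i,m}$ of diameter at most $1/(2m)$ lies in a Lipschitz graph over $V(P_i)$. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec6}

We construct the examples in the plane, with $z=re^{i\theta}$. For $d>2$, we let $u$ be independent of the remaining variables and complete $\bA$ by an identity block. The lower bounds persist, since the $d$-dimensional ball of radius $r$ contains the product of the balls of radius $r/2$ in $\bR^2$ and $\bR^{d-2}$.

\subsection*{Continuous coefficients}
Let $\chi\in C_c^\infty((\frac12,1))$ be nonnegative with integral $1$, and put $\mu(r)=\int\sigma(rs)\chi(s)\,ds$. Then $\sigma/2\le\mu\le\sigma$ and $r\abs{\mu'}+r^2\abs{\mu''}\le C\sigma$. Define
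\[
u=\phi(r)\operatorname{Re}z^k+\psi(r)\operatorname{Re}z^{k+1},\qquad
\phi(r)=1+\int_r^1\frac{\mu(t)}t\,dt,\qquad\psi(r)=\int_r^1\frac{\mu(t)}{t^2}\,dt .
\]
We have $\phi\le C\log(e/r)$ and $r\psi\to0$, so $u=o(r^{k-1})$. Moreover,
\begin{equation}\label{Du}
\abs{D^ju-\phi\,D^j\operatorname{Re}z^k}\le C(\sigma+r\psi)\,r^{k-j},\qquad j\le3 .
\end{equation}
In a small punctured disc it follows that $\abs{D^ju}\le C\phi r^{k-j}$ for $j\le3$, and that $\abs{D^\nu u}\ge C^{-1}\phi r^{k-\nu}$. Also,
\[
\Delta u=\gamma_k(r)\cos k\theta+\gamma_{k+1}(r)\cos(k+1)\theta,
\]
where
\[
\gamma_k=r^k\Bigl(\phi''+\frac{2k+1}r\phi'\Bigr),\qquad\gamma_{k+1}=r^{k+1}\Bigl(\psi''+\frac{2k+3}r\psi'\Bigr).
\]
Both functions satisfy $\abs{\gamma_m}+r\abs{\gamma_m'}\le C\sigma r^{k-2}$.

In case (N), put
\begin{equation}\label{AN}
\bA=\bI-\frac{\Delta u}{\abs{D^2u}^2}\,D^2u,
\end{equation}
so that $\tr(\bA D^2u)=0$. In case (D), let $\vec e_\theta$ be the angular unit vector, and put
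\[
\vec V=r\sum_{m=k}^{k+1}\frac{\gamma_m(r)}m\sin(m\theta)\,\vec e_\theta,\qquad\vec n=\frac{Du}{\abs{Du}} .
\]
Then $\dv\vec V=\Delta u$. Define
\begin{equation}\label{AD}
\bA=\bI-\frac{\vec V\otimes\vec n+\vec n\otimes\vec V-(\vec V\cdot\vec n)\,\vec n\otimes\vec n}{\abs{Du}} .
\end{equation}
The field $\bA Du=Du-\vec V$ is divergence free in the punctured disc. Since $\abs{D^\nu u}\le C\log(e/r)$, the function $u$ belongs to $W^{\nu,s}$ for every finite $s$, and in both cases it is a solution across the origin.

In both cases $\abs{\bA-\bI}+r\abs{D\bA}\le C\sigma(r)$, so $\frac12\bI\le\bA\le2\bI$ in a small disc. Set $\bA(0)=\bI$. We claim that $\abs{\bA(x)-\bA(y)}\le C\sigma(\abs{x-y})$. If $\abs{x-y}\le\abs{x}/2$, this follows from the bound for $D\bA$, because $\sigma(t)/t$ is nonincreasing. Otherwise $\abs{x},\abs{y}\le3\abs{x-y}$, and it follows from the bound for $\bA-\bI$.

The mean of $\abs{u}$ over a circle is at least half the modulus of any of its Fourier cosine coefficients. If $\sigma$ is not Dini, then $\phi(r)\to\infty$, and (a) follows. If $\sigma$ is Dini, then $P=\phi(0)\operatorname{Re}z^k$ and
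\[
r^{-k}(u-P)=-\Bigl(\int_0^r\frac{\mu(t)}t\,dt\Bigr)\cos k\theta+r\psi(r)\cos(k+1)\theta .
\]
The mean of the absolute value of this function over a circle is at least $\frac18\varrho[\sigma](r)$. Since $\varrho[\sigma](s)\ge\frac14\varrho[\sigma](r)$ for $r/4\le s\le r$, (b) follows.

\subsection*{Measurable coefficients}
Let $E=\bigcup_{j\ge2}\bigl(2^{-j},(1+1/j)2^{-j}\bigr)$, and let $\delta>0$ be small. We repeat the construction with $\psi=0$ and
\[
\mu(r)=\delta r^{-2k}\int_0^r\one_E(t)\,t^{2k-1}\,dt .
\]
Then $0\le\mu\le\delta$ and $r\mu'=\delta\one_E-2k\mu$. It follows that $\gamma_k=-\delta r^{k-2}\one_E$, and that \eqref{Du} holds for $j\le2$ with $\delta$ in place of $\sigma+r\psi$. The matrices \eqref{AN} and \eqref{AD} therefore satisfy $\abs{\bA-\bI}\le C\delta\one_E(\abs{z})$. In every dimension this gives
\[
\Bigl(\fint_{B_r}\abs{\bA-\bI}^s\Bigr)^{1/s}\le C_s\abs{\log r}^{-1/s},
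\]
which is Dini for $s<1$. On the other hand, by Fubini's theorem,
\[
\int_0^1\frac{\mu(t)}t\,dt=\frac\delta{2k}\int_E(1-t^{2k})\,\frac{dt}t=\infty .
\]
Hence $\phi(r)\to\infty$, and the conclusion of (a) holds. \qed

\end{document}
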